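\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Monotone quantum $f$-divergences]{A non-linear Schwarz inequality and monotone quantum $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when the standard quantum $f$-divergence of Petz satisfies the data processing inequality. If $f$ is operator convex, then the inequality holds for every normal unital positive map between von Neumann algebras. Neither the Schwarz inequality nor $2$-positivity is needed. Conversely, if the inequality holds for the quantum channels between matrix algebras, then $f$ is operator convex. The first result rests on a non-linear Schwarz inequality which is valid for all positive maps. It also shows that the optimized $f$-divergences of Wilde are monotone under positive maps.
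\end{abstract}

\section{Introduction}
We study the monotonicity of quantum $f$-divergences under positive maps. Let $f$ be a real function on $(0,\infty)$. For positive invertible matrices with spectral decompositions $\rho=\sum_\lambda \lambda P_\lambda$ and $\sigma=\sum_\mu \mu Q_\mu$, the standard $f$-divergence is
\begin{equation}\label{matrixdef}
S_f(\rho\|\sigma)=\sum_{\lambda,\mu}\mu f(\lambda/\mu)\Tr P_\lambda Q_\mu .
\end{equation}
The function $t\log t$ gives the relative entropy. Petz \cite{P1}, \cite{P2} introduced these quantities and proved, for operator convex $f$, the data processing inequality
\begin{equation}\label{dpi}
S_f(T(\rho)\|T(\sigma))\le S_f(\rho\|\sigma).
\end{equation}
His method applies to a trace preserving map $T$ whose adjoint $\Phi$ satisfies the Schwarz inequality $\Phi(x)^*\Phi(x)\le\Phi(x^*x)$. Hiai-Mosonyi-Petz-B\'eny \cite{HMPB} developed the theory for matrices, and Hiai \cite{Hi} for general von Neumann algebras. Two questions about the hypotheses have remained; see \cite{HMPB}, \cite{HM} and \cite{MR}. Does \eqref{dpi} hold for all positive trace preserving maps? Is the operator convexity of $f$ necessary?

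The first question has been answered for special functions. M\"uller-Hermes and Reeb \cite{MR} settled the relative entropy, using an interpolation argument of Beigi \cite{Be}. Jen\v{c}ov\'a \cite{Je} extended this to von Neumann algebras, and Frenkel \cite{Fr} found another proof by an integral formula. The results of Kato \cite{Kat} and Hiai-Jen\v{c}ov\'a \cite{HJ} on $\alpha$-$z$-R\'enyi divergences include the power functions. As far as we know, nothing beyond positive combinations of these cases was available. For example, the question was open for $(t-1)^2/(t+1)$. The divergences of Matsumoto \cite{Ma} and Hirche-Tomamichel \cite{HT} are monotone under positive maps, but they differ from $S_f$ in general.

In this paper we answer both questions affirmatively. For an arbitrary function $f$, the following are equivalent: the inequality \eqref{dpi} for completely positive trace preserving maps of matrices, the operator convexity of $f$, and the data processing inequality for all normal unital positive maps of von Neumann algebras (Theorem \ref{main}).

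Our approach has points in common with the work of Nagisa-Watatani \cite{NW} on non-linear positive maps. They replace complete positivity by positivity with scalar coefficients, which they call being of positive type, and they give up linearity. We show that the Schwarz inequality can be recovered by giving up linearity. For every unital positive linear map $\Phi$ and every $x$, there exists an element $y$, depending non-linearly on $x$, such that
$$
\re y=\Phi(\re x),\qquad y^*y\le\Phi(x^*x),\qquad yy^*\le\Phi(xx^*).
$$
The variational formula of Kosaki \cite{Ko} involves only $\re x$, $x^*x$ and $xx^*$. Hence it cannot distinguish $\Phi$ from a Schwarz map.

Nagisa and Watatani also showed that a non-linear map on the positive cone of an infinite-dimensional factor is an operator monotone functional calculus as soon as it is monotone and supercongruent. We find these two inequalities in the second order term of $S_f$ at suitable commuting pairs. The first of them, with L\"owner's theorem, leads to the answer to the second question.

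Finally we consider the optimized $f$-divergences of Wilde \cite{Wi}, who asked about their monotonicity beyond quantum channels. Li \cite{Li} treated Schwarz maps. We prove it for all positive maps, for invertible matrices. We also obtain a two-variable form of the monotonicity of the metrics of Petz \cite{P3}.

\section{Maps of positive type and a non-linear Schwarz inequality}
We write $\re x=(x+x^*)/2$. We begin with a notion from \cite[Definition 2.1]{NW}.

\begin{definition} \rm
A map $\varphi:A\to B$ between $C^*$-algebras is of {\it positive type} if
$$
\sum_{i,j=1}^n\overline{\alpha_i}\alpha_j\varphi(a_i^*a_j)\ge0
$$
for all $n$, all $a_1,\dots,a_n\in A$ and all $\alpha_1,\dots,\alpha_n\in{\mathbb C}$.
\end{definition}

Every positive linear map is of positive type. The matrix $(\varphi(a_i^*a_j))_{ij}$ need not be positive, as the transpose map shows. For $n=2$ we can make it positive by changing only the imaginary part of the off-diagonal entry.

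The next lemma is a form of the operator Fej\'er-Riesz theorem \cite{Ro} and of Ando's theorem on the numerical radius \cite{An}. We include the known proof by Schur complements (cf. \cite{AMT}, \cite{Dr}), since we need the solution to lie in the given algebra.

\begin{lemma}\label{pair}
Let $A$ be a $C^*$-algebra, $M$ a von Neumann algebra and $\varphi:A\to M$ a map of positive type. For any $a_1,a_2\in A$ there exists $y\in M$ such that
$$
y+y^*=\varphi(a_1^*a_2)+\varphi(a_2^*a_1),\qquad
\begin{pmatrix}\varphi(a_1^*a_1)&y\\ y^*&\varphi(a_2^*a_2)\end{pmatrix}\ge0 .
$$
\end{lemma}
\begin{proof}
Let $M$ act on $H$. Put
$$
p=\varphi(a_1^*a_1),\qquad q=\varphi(a_2^*a_2),\qquad 2h=\varphi(a_1^*a_2)+\varphi(a_2^*a_1).
$$
Then $p$, $q$ and $p+q+2h$ are positive, so $h=h^*$. Put $d=p+q$ and $t=(p-q)/2+ih$. For $z=e^{-2i\theta}$ we have
$$
d+zt+\bar zt^*=2(p\cos^2\theta+2h\cos\theta\sin\theta+q\sin^2\theta)\ge0 .
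$$
For a finitely supported sequence $\eta=(\eta_0,\eta_1,\dots)$ in $H$, define
$$
F(\eta)=\sum_j\langle d\eta_j,\eta_j\rangle+2\re\sum_j\langle t\eta_j,\eta_{j+1}\rangle .
$$
This is the mean of $\langle(d+zt+\bar zt^*)\eta(z),\eta(z)\rangle$ over the unit circle, where $\eta(z)=\sum_j z^j\eta_j$. Hence $F$ is a positive quadratic form. Its quotient is again a positive quadratic form, so there is an operator $m$ with $0\le m\le d$ and
$$
\langle m\xi,\xi\rangle=\inf\{F(\eta)\mid\eta_0=\xi\}.
$$
The right hand side is invariant under the unitaries of $M'$. Therefore $m\in M$. Since
$$
F(\eta)=\langle d\eta_0,\eta_0\rangle+2\re\langle t\eta_0,\eta_1\rangle+F(\eta_1,\eta_2,\dots),
$$
we get $\langle m\xi,\xi\rangle\le\langle d\xi,\xi\rangle+2\re\langle t\xi,\zeta\rangle+\langle m\zeta,\zeta\rangle$ for all $\xi,\zeta\in H$. That is,
$$
B=\begin{pmatrix}d-m&t^*\\ t&m\end{pmatrix}\ge0 .
$$
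A direct computation gives
$$
\frac12\begin{pmatrix}1&1\\ i&-i\end{pmatrix}B\begin{pmatrix}1&-i\\ 1&i\end{pmatrix}
=\begin{pmatrix}p&y\\ y^*&q\end{pmatrix},\qquad y=h+i(m-d/2).
$$
This $y$ has the required properties.
\end{proof}

The lemma gives one block inequality. We need two of them with the same off-diagonal entry. For this we cut an element along its singular values, so that the two inequalities become proportional on each piece. The model is the proof of Kadison's inequality \cite{Kad} by the spectral decomposition.

\begin{theorem}\label{schwarz}
Let $\Phi:N\to M$ be a positive linear map between von Neumann algebras. Let $p,q\in N$ be positive and invertible. For any $x\in N$ there exists $y\in M$ such that $\re y=\Phi(\re x)$ and
$$
\begin{pmatrix}\Phi(p)&y\\ y^*&\Phi(x^*p^{-1}x)\end{pmatrix}\ge0,\qquad
\begin{pmatrix}\Phi(xq^{-1}x^*)&y\\ y^*&\Phi(q)\end{pmatrix}\ge0 .
$$
\end{theorem}
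\begin{proof}
Put $z=p^{-1/2}xq^{-1/2}$. Assume first that $z=\sum_{k=1}^n c_kwe_k$, where $c_k>0$, $w\in N$ is a partial isometry, and $e_1,\dots,e_n\in N$ are mutually orthogonal projections under $w^*w$. Put
$$
u_k=p^{1/2}we_k,\qquad v_k=q^{1/2}e_k .
$$
Then $x=\sum_kc_ku_kv_k^*$, and
\begin{align*}
\sum_ku_ku_k^*&\le p,& \sum_kc_k^2v_kv_k^*&=q^{1/2}z^*zq^{1/2}=x^*p^{-1}x,\\
\sum_kv_kv_k^*&\le q,& \sum_kc_k^2u_ku_k^*&=p^{1/2}zz^*p^{1/2}=xq^{-1}x^* .
\end{align*}
We apply Lemma \ref{pair} to $\Phi$ with $a_1=u_k^*$ and $a_2=v_k^*$. It gives $y_k\in M$ such that $\re y_k=\Phi(\re(u_kv_k^*))$ and
$$
B_k=\begin{pmatrix}\Phi(u_ku_k^*)&y_k\\ y_k^*&\Phi(v_kv_k^*)\end{pmatrix}\ge0 .
$$
Put $y=\sum_kc_ky_k$. Since the $c_k$ are real, $\re y=\Phi(\re x)$. Moreover
\begin{align*}
\begin{pmatrix}\Phi(p)&y\\ y^*&\Phi(x^*p^{-1}x)\end{pmatrix}
&\ge\sum_k\begin{pmatrix}1&0\\0&c_k\end{pmatrix}B_k\begin{pmatrix}1&0\\0&c_k\end{pmatrix}\ge0,\\
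\begin{pmatrix}\Phi(xq^{-1}x^*)&y\\ y^*&\Phi(q)\end{pmatrix}
&\ge\sum_k\begin{pmatrix}c_k&0\\0&1\end{pmatrix}B_k\begin{pmatrix}c_k&0\\0&1\end{pmatrix}\ge0 .
\end{align*}

In general, the polar decomposition and the spectral theorem show that $z$ is a norm limit of elements $z^{(j)}$ of the above form. Choose $y^{(j)}$ for $x^{(j)}=p^{1/2}z^{(j)}q^{1/2}$. The first block inequality shows that the sequence $(y^{(j)})_j$ is bounded. The map $\Phi$ is norm continuous, and the positive cone of $M_2(M)$ is $\sigma$-weakly closed. Hence any $\sigma$-weak cluster point $y$ of this sequence has the required properties.
\end{proof}

Taking $p=q=1$, we obtain the following.

\begin{corollary}\label{unital}
Let $\Phi:N\to M$ be a unital positive linear map between von Neumann algebras. For any $x\in N$ there exists $y\in M$ such that
$$
\re y=\Phi(\re x),\qquad y^*y\le\Phi(x^*x),\qquad yy^*\le\Phi(xx^*).
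$$
\end{corollary}

\begin{example} \rm
If $\Phi$ is a Schwarz map, we can take $y=\Phi(x)$. If $\Phi$ is the transpose map of $M_n({\mathbb C})$, this choice fails for the matrix unit $x=e_{12}$, but the entrywise conjugate $y=\bar x$ works for every $x$. For self-adjoint $x$ we can always take $y=\Phi(x)$, by Kadison's inequality. Thus every unital positive linear map agrees on the self-adjoint part with a non-linear positive map which satisfies both Schwarz inequalities.
\end{example}

\begin{remark} \rm
For $x=x^*$ and $p=q$, the inequalities in Theorem \ref{schwarz} hold with $y=\Phi(x)$ by a result of Choi \cite{Ch}. The point of the theorem is that $x$ is arbitrary, and that $p$ and $q$ are independent.
\end{remark}

\section{Standard $f$-divergences under positive maps}
We recall the definition for von Neumann algebras from \cite{Hi}. Let $M$ be in standard form, and let $\rho,\sigma$ be normal positive functionals on $M$. We denote by $e_\sigma$ the support of $\sigma$, by $\xi_\sigma$ its vector in the natural cone, and by $\Delta_{\rho,\sigma}$ the relative modular operator. Let $Q$ be the spectral measure of $\Delta_{\rho,\sigma}$ at $\xi_\sigma$. It is a measure on $[0,\infty)$ such that
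$$
\int dQ=\sigma(1),\qquad \int t\,dQ(t)=\rho(e_\sigma),\qquad Q(\{0\})=\sigma(1-e_\rho).
$$
Define a finite measure on $[0,\infty]$ by
$$
\nu_{\rho,\sigma}=(1+t)Q+\rho(1-e_\sigma)\delta_\infty .
$$

\begin{definition} \rm
For a convex function $f$ on $(0,\infty)$, put $\hat f(t)=f(t)/(1+t)$. We extend $\hat f$ to $[0,\infty]$ by its limits $f(0+)$ and $f'(\infty)=\lim_{t\to\infty}f(t)/t$, which lie in $(-\infty,\infty]$. The {\it standard $f$-divergence} is
$$
S_f(\rho\|\sigma)=\int_{[0,\infty]}\hat f\,d\nu_{\rho,\sigma}\in(-\infty,\infty].
$$
\end{definition}

For invertible matrices this is \eqref{matrixdef}. For an affine function $f(t)=a+bt$ it is $a\sigma(1)+b\rho(1)$.

We use two known facts. The first is the variational formula of Kosaki \cite{Ko} (see also \cite{Hi}). For $s>0$,
\begin{equation}\label{kosaki}
K_s(\rho,\sigma):=\int\frac{t}{t+s}\,dQ(t)
=\inf_{x\in M}\Big\{\sigma\big((1-x)^*(1-x)\big)+\frac1s\rho(xx^*)\Big\}.
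\end{equation}
The second is the integral representation used by Lesniewski-Ruskai \cite{LR}. Every operator convex function on $(0,\infty)$ has the form
\begin{equation}\label{lr}
f(t)=a+bt+c(t-1)^2+\int_{[0,\infty)}f_s(t)\,d\mu(s),\qquad f_s(t)=\frac{(t-1)^2}{t+s},
\end{equation}
where $a,b\in{\mathbb R}$, $c\ge0$, and $\mu$ is a positive measure with $\int(1+s)^{-1}d\mu(s)<\infty$.

\begin{theorem}\label{positive}
Let $f$ be an operator convex function on $(0,\infty)$, and let $\Phi:N\to M$ be a normal unital positive map between von Neumann algebras. Then
$$
S_f(\rho\circ\Phi\|\sigma\circ\Phi)\le S_f(\rho\|\sigma)
$$
for all normal positive functionals $\rho,\sigma$ on $M$.
\end{theorem}
\begin{proof}
Let $x\in N$, and choose $y\in M$ as in Corollary \ref{unital}. Then $yy^*\le\Phi(xx^*)$ and
$$
(1-y)^*(1-y)=1-2\re y+y^*y\le\Phi\big((1-x)^*(1-x)\big).
$$
Taking the infimum over $x$ in \eqref{kosaki}, we get
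$$
K_s(\rho,\sigma)\le K_s(\rho\circ\Phi,\sigma\circ\Phi)\qquad(s>0).
$$
For $s>0$ we have
$$
f_s(t)=t+\frac1s-\frac{(1+s)^2}{s}\cdot\frac t{t+s},
$$
and therefore
$$
S_{f_s}(\rho\|\sigma)=\rho(1)+\frac1s\sigma(1)-\frac{(1+s)^2}{s}K_s(\rho,\sigma).
$$
Since $\Phi$ is unital, the theorem holds for $f_s$ with $s>0$.

As $s\downarrow0$, the functions $\hat f_s$ increase to $\hat f_0$ on $[0,\infty]$. As $s\uparrow\infty$, the functions $s\hat f_s$ increase on $[0,\infty]$ to the function associated with $(t-1)^2$. By monotone convergence, the theorem holds for $f_0$ and for $(t-1)^2$. It holds with equality for affine functions.

Each $\hat f_s$ is non-negative, decreasing on $[0,1]$ and increasing on $[1,\infty]$. Hence \eqref{lr}, divided by $1+t$, remains valid at $t=0$ and $t=\infty$. The general case now follows from Tonelli's theorem.
\end{proof}

\begin{example} \rm
The function $f_1(t)=(t-1)^2/(t+1)$ shows that, for invertible density matrices,
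$$
\sum_{\lambda,\mu}\frac{(\lambda-\mu)^2}{\lambda+\mu}\Tr P_\lambda Q_\mu
$$
does not increase under positive trace preserving maps. The functions $t\log t$, $-\log t$ and $\pm t^\alpha$ recover the known cases mentioned in the introduction, without complex interpolation.
\end{example}

\section{Characterization of monotone $f$-divergences}
In this section we shall prove the converse. The formula \eqref{matrixdef} makes sense for any function $f:(0,\infty)\to{\mathbb R}$, and we assume no regularity.

\begin{definition} \rm
We say that $f$ has the {\it data processing property} if \eqref{dpi} holds for every completely positive trace preserving map $T:M_n({\mathbb C})\to M_m({\mathbb C})$ and all density matrices $\rho,\sigma$ such that $\rho$, $\sigma$, $T(\rho)$ and $T(\sigma)$ are invertible.
\end{definition}

\begin{lemma}\label{convex}
Suppose that $f$ has the data processing property. Then \eqref{dpi} also holds without the normalization of $\rho$ and $\sigma$, and $f$ is convex.
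\end{lemma}
\begin{proof}
The quantity $S_f$ is positively homogeneous and additive under direct sums. For small $\kappa>0$, consider the density matrices
$$
\kappa\rho\oplus(1-\kappa\Tr\rho),\qquad \kappa\sigma\oplus(1-\kappa\Tr\sigma).
$$
Apply to them the map $X\mapsto T(X_{11})\oplus X_{22}$ on block matrices. The last summand gives the same term on both sides, so the first assertion follows.

Next take $T=\Tr$, $\sigma=\theta\oplus(1-\theta)$ and $\rho=\theta s\oplus(1-\theta)t$. We get $f(\theta s+(1-\theta)t)\le\theta f(s)+(1-\theta)f(t)$.
\end{proof}

We denote the second divided difference of $f$ by $f[\,\cdot\,,\cdot\,,\cdot\,]$. Lesniewski-Ruskai \cite{LR} expanded $S_f$ to second order at $\rho=\sigma$. The resulting metric sees only the symmetrized function $f(t)+tf(1/t)$. We expand instead at a pair for which $\rho\sigma^{-1}$ has two different eigenvalues.

\begin{proposition}\label{hessian}
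Let $f$ be a smooth function with the data processing property. Fix $r,r'>0$ and put
$$
k(t)=f[r,r,r't]+t^{-1}f[r',r',r/t]\qquad(t>0).
$$
Let $a,b\in M_n({\mathbb C})$ be positive and invertible, and let $c\in M_n({\mathbb C})$ be a contraction with $cac^*\le b$. Then
$$
c^*k(b)c\le k(a).
$$
\end{proposition}
\begin{proof}
Fix $L>\Tr a+\Tr b$. For $\xi\in{\mathbb C}^n$ and small real $\varepsilon$, define positive invertible matrices of size $n+2$ by
$$
\sigma(a)=1\oplus a\oplus(L-\Tr a),\qquad
\rho_\varepsilon(a,\xi)=\begin{pmatrix}r&\varepsilon\xi^*\\ \varepsilon\xi&r'a\end{pmatrix}\oplus r'(L-\Tr a).
$$
We claim that
\begin{equation}\label{expansion}
S_f(\rho_\varepsilon(a,\xi)\|\sigma(a))=f(r)+Lf(r')+\varepsilon^2\langle k(a)\xi,\xi\rangle+o(\varepsilon^2).
\end{equation}
By unitary invariance we may assume that $a={\rm diag}(t_1,\dots,t_n)$. For a diagonal $\sigma={\rm diag}(\mu_j)$, formula \eqref{matrixdef} reads $S_f(\rho\|\sigma)=\sum_j\mu_jf(\rho/\mu_j)_{jj}$. If $D={\rm diag}(d_j)>0$ and $X$ is self-adjoint with zero diagonal, then the Daleckii-Krein formula (see \cite{Bh}) gives
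$$
f(D+\varepsilon X)_{jj}=f(d_j)+\varepsilon^2\sum_lf[d_j,d_j,d_l]\,|X_{jl}|^2+o(\varepsilon^2).
$$
Thus, to second order, the first coordinate contributes
$$
f(r)+\varepsilon^2\sum_lf[r,r,r't_l]\,|\xi_l|^2 ,
$$
and the coordinate belonging to $t_l$ contributes
$$
t_lf(r')+\varepsilon^2t_l^{-1}f[r',r',r/t_l]\,|\xi_l|^2 .
$$
The last coordinate contributes $(L-\Tr a)f(r')$. This proves \eqref{expansion}.

Put $V=1\oplus c\oplus0$ and
$$
\omega=\sigma(b)-V\sigma(a)V^*=0\oplus(b-cac^*)\oplus(L-\Tr b)\ge0 .
$$
Since $\Tr\sigma(a)=\Tr\sigma(b)$, we have $\Tr\omega=\Tr((1-V^*V)\sigma(a))>0$. The map
$$
T(X)=VXV^*+\frac{\Tr((1-V^*V)X)}{\Tr\omega}\,\omega
$$
is completely positive and trace preserving. Moreover
$$
\Tr((1-V^*V)\rho_\varepsilon(a,\xi))=r'\Tr\omega .
$$
Hence $T(\sigma(a))=\sigma(b)$ and $T(\rho_\varepsilon(a,\xi))=\rho_\varepsilon(b,c\xi)$. We apply Lemma \ref{convex} and \eqref{expansion}. The constant terms cancel, and we obtain $\langle k(b)c\xi,c\xi\rangle\le\langle k(a)\xi,\xi\rangle$.
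\end{proof}

\begin{remark} \rm
Suppose that $k>0$, and put $\psi(a)=k(a)^{-1}$. The conclusion of the proposition is equivalent to $c\psi(a)c^*\le\psi(b)$. The case $c=1$ says that $\psi$ is monotone. The case $b=cac$ with $c\ge0$ says that $c\psi(a)c\le\psi(cac)$, which is supercongruence. These are the two conditions of \cite[Theorem 4.2]{NW}, here on invertible matrices.
\end{remark}

We shall use the following form of L\"owner's theorem \cite{Bh}. A non-negative operator monotone decreasing function on $(0,\infty)$ has the form
\begin{equation}\label{stieltjes}
k(t)=k_0+\int_{[0,\infty)}\frac{d\lambda(s)}{t+s},
\end{equation}
with $k_0\ge0$ and a positive measure $\lambda$. This is the usual representation of the non-negative operator monotone function $k(1/t)$.

\begin{theorem}\label{main}
For a function $f:(0,\infty)\to{\mathbb R}$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $f$ has the data processing property.
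\item[$(2)$] $f$ is operator convex.
\item[$(3)$] $f$ is convex, and $S_f(\rho\circ\Phi\|\sigma\circ\Phi)\le S_f(\rho\|\sigma)$ for every normal unital positive map $\Phi:N\to M$ between von Neumann algebras and all normal positive functionals $\rho,\sigma$ on $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): By Lemma \ref{convex}, $f$ is convex and hence continuous. Let $\chi$ be a smooth probability density with compact support in $(0,\infty)$, and put $f_\chi(t)=\int f(ut)\chi(u)\,du$. Then $f_\chi$ is smooth, and
$$
S_{f_\chi}(\rho\|\sigma)=\int S_f(u\rho\|\sigma)\chi(u)\,du .
$$
By Lemma \ref{convex}, $f_\chi$ has the data processing property. As the support of $\chi$ shrinks to $\{1\}$, the functions $f_\chi$ converge pointwise to $f$. Operator convexity is preserved under pointwise limits. So we may assume that $f$ is smooth.

Fix $\delta>0$, and apply Proposition \ref{hessian} with $r=\delta$ and $r'=1/\delta$. The case $c=0$ gives $k\ge0$. The case $c=1$ shows that $k$ is operator monotone decreasing. Hence the function $t\mapsto k(\delta t)$ has a representation \eqref{stieltjes}. The function $(t-\delta)^2$ is operator convex, and so is
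$$
\frac{(t-\delta)^2}{t+s}=t-2\delta-s+\frac{(\delta+s)^2}{t+s}\qquad(s\ge0).
$$
Therefore $(t-\delta)^2k(\delta t)$ is operator convex on $(0,\infty)$.

Let $\ell_u$ be the tangent line of $f$ at $u$, so that $(t-u)^2f[u,u,t]=f(t)-\ell_u(t)$. Since
$$
k(\delta t)=f[\delta,\delta,t]+\frac1{\delta t}f[1/\delta,1/\delta,1/t],
$$
we have
$$
(t-\delta)^2k(\delta t)=f(t)+\delta tf(1/t)-\ell_\delta(t)-\delta t\,\ell_{1/\delta}(1/t).
$$
The last two terms are affine in $t$. Thus $f(t)+\delta tf(1/t)$ is operator convex for every $\delta>0$. Letting $\delta\to0$, we conclude that $f$ is operator convex.

(2) $\Rightarrow$ (3): This is Theorem \ref{positive}.

(3) $\Rightarrow$ (1): Take for $\Phi$ the adjoint of $T$.
\end{proof}

The functions in \cite[Theorem 4.2]{NW} may jump at $0$, which corresponds to the range projection. The same happens here at both end points. For $\beta,\gamma\in(-\infty,\infty]$, define $S_{f,\beta,\gamma}$ in the same way as $S_f$, but with $\hat f(0)=\beta$ and $\hat f(\infty)=\gamma$. For matrices this makes sense for any $f$.

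\begin{corollary}
The quantity $S_{f,\beta,\gamma}$ satisfies \eqref{dpi} for all density matrices and all completely positive trace preserving maps if and only if $f$ is operator convex, $\beta\ge f(0+)$ and $\gamma\ge f'(\infty)$. In this case it is monotone under all normal unital positive maps between von Neumann algebras.
\end{corollary}
\begin{proof}
Assume \eqref{dpi}. By Theorem \ref{main}, $f$ is operator convex. As in Lemma \ref{convex}, we may drop the normalization. Apply $T=\Tr$ to the pairs $(0\oplus1,\ u\oplus1)$ and $(u\oplus1,\ 0\oplus1)$ with $u>0$. We get
$$
(1+u)f\big(1/(1+u)\big)\le u\beta+f(1),\qquad f(1+u)\le u\gamma+f(1).
$$
Dividing by $u$ and letting $u\to\infty$ gives the two bounds.

Conversely, under these bounds, $S_{f,\beta,\gamma}(\rho\|\sigma)$ is the sum of $S_f(\rho\|\sigma)$ and multiples of $\sigma(1-e_\rho)$ and $\rho(1-e_\sigma)$ with coefficients in $[0,\infty]$. The positive contraction $\Phi(1-e_{\rho\circ\Phi})$ is annihilated by $\rho$, so it lies under $1-e_\rho$. The same holds for $\sigma$. Hence the two additional terms are monotone, and Theorem \ref{positive} applies to the first term.
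\end{proof}

\section{Optimized $f$-divergences and monotone metrics}
In this section we work with matrices and the inner product $\langle X,Y\rangle=\Tr X^*Y$. We write $L_a$ and $R_a$ for the left and right multiplications by $a$. Throughout, $T:M_n({\mathbb C})\to M_m({\mathbb C})$ is a positive trace preserving map, and $\Phi$ is its adjoint, which is unital and positive. We assume that $\rho$, $\sigma$, $\rho'=T(\rho)$ and $\sigma'=T(\sigma)$ are positive and invertible. For a positive invertible operator $A$ on a Hilbert space we use the formula
\begin{equation}\label{legendre}
\langle v,A^{-1}v\rangle=\sup_\eta\{2\re\langle v,\eta\rangle-\langle\eta,A\eta\rangle\}.
\end{equation}

\begin{definition} \rm
Let $f$ be an operator monotone decreasing function on $(0,\infty)$. The {\it optimized $f$-divergence} of Wilde \cite{Wi} is
$$
\widetilde S_f(\rho\|\sigma)=\sup\big\{\langle\rho^{1/2},f(L_\sigma R_\tau^{-1})\rho^{1/2}\rangle\ \big|\ \tau>0,\ \Tr\tau\le1\big\}.
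$$
\end{definition}

The next result needs Theorem \ref{schwarz} with two different weights.

\begin{theorem}
For every operator monotone decreasing function $f$ on $(0,\infty)$, we have
$$
\widetilde S_f(T(\rho)\|T(\sigma))\le\widetilde S_f(\rho\|\sigma).
$$
\end{theorem}
\begin{proof}
Let $\tau'\in M_m({\mathbb C})$ be positive and invertible with $\Tr\tau'\le1$. Put
$$
q=\rho'^{-1/2}\tau'\rho'^{-1/2},\qquad \tau=\rho^{1/2}\Phi(q)\rho^{1/2}.
$$
Then $\tau$ is positive and invertible, and $\Tr\tau=\Tr\rho'q=\Tr\tau'$. Put $\Delta=L_\sigma R_\tau^{-1}$ and $\Delta'=L_{\sigma'}R_{\tau'}^{-1}$. It is enough to show that
\begin{equation}\label{opt}
\langle\rho'^{1/2},f(\Delta')\rho'^{1/2}\rangle\le\langle\rho^{1/2},f(\Delta)\rho^{1/2}\rangle .
\end{equation}
By L\"owner's theorem,
$$
f(t)=a-bt+\int_{[0,\infty)}\Big(\frac1{t+s}-\frac1{1+s}\Big)d\lambda(s)
$$
with $a\in{\mathbb R}$, $b\ge0$ and a positive measure $\lambda$. Constant functions give equality in \eqref{opt}. For the function $-t$, the inequality reads $\Tr\sigma\Phi(q)^{-1}\le\Tr\sigma\Phi(q^{-1})$. This follows from Choi's inequality $\Phi(q)^{-1}\le\Phi(q^{-1})$ (see \cite{Ch}).

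It remains to treat $1/(t+s)$ for $s\ge0$. We put $\eta=x\rho'^{1/2}$ and $\eta=y\rho^{1/2}$, respectively, in \eqref{legendre}. Then the two sides of \eqref{opt} become
\begin{gather*}
\sup_x\{2\Tr\rho'\re x-s\Tr\rho'x^*x-\Tr\sigma'xq^{-1}x^*\},\\
\sup_y\{2\Tr\rho\re y-s\Tr\rho\,y^*y-\Tr\sigma y\Phi(q)^{-1}y^*\}.
\end{gather*}
Given $x$, Theorem \ref{schwarz} with $p=1$ provides $y$ such that
$$
\re y=\Phi(\re x),\qquad y^*y\le\Phi(x^*x),\qquad y\Phi(q)^{-1}y^*\le\Phi(xq^{-1}x^*).
$$
Hence the first supremum is at most the second.
\end{proof}

For an operator monotone function $g:(0,\infty)\to(0,\infty)$, put
$$
J_{\rho,\sigma}=g(L_\rho R_\sigma^{-1})R_\sigma .
$$
When $\rho=\sigma$, the forms $\langle X,J_{\rho,\rho}^{-1}X\rangle$ are the monotone metrics of Petz \cite{P3}.

\begin{proposition}
For every self-adjoint $X\in M_n({\mathbb C})$, we have
$$
\langle T(X),J_{T(\rho),T(\sigma)}^{-1}T(X)\rangle\le\langle X,J_{\rho,\sigma}^{-1}X\rangle .
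$$
\end{proposition}
\begin{proof}
We apply \eqref{stieltjes} to $1/g$ and get
$$
J_{\rho,\sigma}^{-1}=k_0R_\sigma^{-1}+\int(L_\rho+sR_\sigma)^{-1}d\lambda(s).
$$
So it is enough to consider $(\alpha L_\rho+\beta R_\sigma)^{-1}$, where $\alpha,\beta\ge0$ are not both zero. Since $X=X^*$, formula \eqref{legendre} gives
$$
\langle X,(\alpha L_\rho+\beta R_\sigma)^{-1}X\rangle
=\sup_y\{2\Tr X\re y-\alpha\Tr\rho\,yy^*-\beta\Tr\sigma y^*y\}.
$$
The same formula holds for $T(X)$, $\rho'$ and $\sigma'$. The assertion now follows from Corollary \ref{unital}.
\end{proof}

\begin{remark} \rm
The self-adjointness of $X$ cannot be removed. Let $T$ be the transpose map of $M_2({\mathbb C})$, $g=1$, $\sigma={\rm diag}(1,2)$ and $X=e_{12}$. Then the left hand side is $1$ and the right hand side is $1/2$. Carlen and M\"uller-Hermes \cite{CM} showed that a tracial inequality of this kind for arbitrary $X$ characterizes the Schwarz maps.
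\end{remark}

\end{document}
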